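\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\wC}{\mathsf{C}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\lm}{\longrightarrow}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\begin{center}
\LARGE\textbf{2-hereditary tilting bundles on weighted surfaces: obstructions and constructions}
\end{center}
\begin{center}
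Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chan conjectured that a weighted projective surface carries a tilting bundle with 2-hereditary endomorphism algebra exactly when it is almost Fano and its weighted curves are rational. The case without weights is a theorem of Tomonaga. We prove that the two conditions are always necessary, even for tilting complexes, and that they are not sufficient. A Hochschild homology obstruction gives infinitely many Fano counterexamples, among them $\PP^2$ weighted on two conics. We also prove that the conjecture does hold for disjoint curves of weights at least 3, and for all but finitely many weight types on lines in $\PP^2$.
\end{abstract}

The ground field $k$ is algebraically closed and has characteristic zero.

\section{Introduction}

A weighted projective line in the sense of Geigle and Lenzing \cite{GL} is derived equivalent to a hereditary algebra precisely when it is Fano. In dimension $n$, the role of hereditary algebras is played by the $n$-hereditary algebras of Herschend, Iyama and Oppermann \cite{HIO}. A tilting bundle on an $n$-dimensional weighted projective variety
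$$\X=(X,\Delta),\qquad \Delta=\sum_i(1-\tfrac1{p_i})D_i,$$
is called {\em $n$-hereditary} if its endomorphism algebra is. Put $K_\X=K_X+\Delta$. We call $\X$ {\em Fano} if $-K_\X$ is ample, and {\em almost Fano} if $-K_\X$ is nef and big. Chan proposed the following two-dimensional version of the result for lines.

\begin{conj}[{\cite[Conjecture~1.1]{C}}]\label{cmain}
For a weighted projective surface $\X$, the existence of a 2-hereditary tilting bundle is equivalent to $\X$ being almost Fano with all $D_i$ rational.
\end{conj}

He showed that such a bundle forces $-K_\X$ to be nef with $K_\X^2\geq0$ \cite[Theorem~1.2]{C}, and he built a number of examples. Tomonaga \cite{T} then proved the conjecture for $\Delta=0$. He also showed that an unweighted variety of any dimension $n$ with an $n$-hereditary tilting bundle has $-K_X$ semiample and big.

For $\PP^n$ weighted on hyperplanes, Herschend, Iyama, Minamoto and Oppermann \cite{HIMO} showed that $\X$ has to be Fano. They constructed $n$-hereditary tilting bundles for many weights (see Section~\ref{slines}) and asked for which weights they exist. They also showed by an example that the Fano condition does not suffice for the parallel question about the stable category of Cohen--Macaulay modules.

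This paper decides both implications of Conjecture~\ref{cmain}. The conditions are necessary, under a weaker hypothesis, and rationality of the $D_i$ turns out to be the first of a sequence of constraints.

\begin{thm}[Theorems~\ref{tfano} and~\ref{tobs}]\label{tnec}
Let $\X$ be a weighted projective variety of dimension $n\geq2$ which is derived equivalent to a finite dimensional algebra of global dimension at most $n$. Then
\begin{enumerate}
\item $-K_\X$ is semiample and big, and
\item $H^{n-1}\bigl(D_i,\calo_{D_i}(\lfloor-\ell K_\X\rfloor)\bigr)=0$ for every $i$ and every $\ell\geq0$ divisible by $p_i$.
\end{enumerate}
In particular, if $n=2$ then $\X$ is almost Fano, every $D_i$ is rational, and
\begin{equation}\label{eobs}
\lfloor-\ell K_\X\rfloor.D_i\geq-1\qquad\text{whenever }\ell\geq 0\text{ and }p_i\mid\ell .
\end{equation}
\end{thm}

Since tilting complexes are allowed, this extends \cite{T} in characteristic zero even when $\Delta=0$. Combined with the existence theorem there, it shows that a smooth projective surface is derived equivalent to an algebra of global dimension at most 2 if and only if it is almost Fano.

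Condition \eqref{eobs} does not follow from the other two, so {\em Conjecture~\ref{cmain} is false}.

\begin{thm}\label{tcounter}
The following weighted projective varieties are Fano and are weighted on rational divisors. None of them is derived equivalent to an algebra whose global dimension is at most the dimension of the variety.
\begin{enumerate}
\item $\PP^2$ weighted on two transversal smooth conics, with weights $3$ and $4$.
\item $\PP^n$, $n\geq2$, weighted on $n+2$ general hyperplanes, with weights $n+1,n+2,\ldots,n+2$.
\item The Hirzebruch surface $\FF_4$ with weights $2$ and $3$ on two general sections of self-intersection $4$, weight $4$ on the negative section, and any weight $p\geq3$ on a general fibre.
\end{enumerate}
\end{thm}

In the other direction, we give a construction of 2-hereditary tilting bundles (Theorem~\ref{tglue}) with the following consequences.

\begin{thm}\label{tpos}
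A 2-hereditary tilting bundle exists on each of the following.
\begin{enumerate}
\item (Theorem~\ref{tdisjoint}) Any almost Fano weighted surface whose weighted curves are rational, pairwise disjoint, and of weight at least 3.
\item (Theorem~\ref{ttubular}) $\PP^2$ weighted on lines in general position with weights $(2,3,6,p)$, $(2,4,4,p)$, $(3,3,3,p)$ or $(2,2,2,2,p)$, for any $p\geq 2$.
\end{enumerate}
\end{thm}

The two conics show that disjointness cannot be dropped from i). The weights in ii) are the infinite Fano series that are missing from the list in \cite{HIMO}. It follows that only finitely many weight types on lines in $\PP^2$ violate the conjecture. We show that 72 of them do, and leave 40 undecided (Corollary~\ref{clines}). We do not know whether Conjecture~\ref{cmain} becomes true once \eqref{eobs} is added to it.

\medskip\noindent
\textbf{Notation:} $D^b(\X)$ is the bounded derived category of coherent sheaves, and $\Ext^i(E,F)=\Hom(E,F[i])$. Objects {\em generate} if they do so as a thick subcategory. Modules over algebras are right modules.

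\section{Root stacks and tilting complexes}

Here we fix conventions and restate the bound on global dimension in the form used later.

A {\em weighted projective variety} consists of a smooth projective variety $X$, smooth prime divisors $D_i$ whose sum $D$ has simple normal crossings, and weights $p_i\geq2$. We regard $\X$ as the stack obtained by extracting a $p_i$-th root of each $D_i$. Its coherent sheaves are the coherent modules over the Geigle--Lenzing order used in \cite{C}; see \cite{CI,IL}. Over an open set $U\subseteq X$ on which each $D_i$ has an equation $f_i$, we have
\begin{equation}\label{elocal}
\X|_U=[V/G],\qquad V=\{z_i^{p_i}=f_i\text{ for all }i\},\qquad G=\prod_i\mu_{p_i}.
\end{equation}

Each $E\in\operatorname{Div}X+\sum\mathbb{Z}\frac1{p_i}D_i$ gives a line bundle $\calo(E)$ on $\X$. We write $\mathcal{D}_i\subset\X$ for the zero locus of the tautological section $z_i$ of $\calo(\frac1{p_i}D_i)$. Push-forward to $X$ is exact and takes $\calo(E)$ to $\calo_X(\lfloor E\rfloor)$. In particular, sheaves on $\X$ have no cohomology above degree $n=\dim X$. The Serre functor is $-\otimes\omega[n]$, where $\omega=\calo(K_\X)$. For $H$ ample on $X$, the line bundles $\calo(jH+\sum\frac{a_i}{p_i}D_i)$ generate $D^b(\X)$.

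A {\em tilting complex} is a generator $T\in D^b(\X)$ with $\Ext^i(T,T)=0$ for $i\neq0$. It identifies $D^b(\X)$ with the perfect complexes over $\Lambda=\End T$. The indecomposable summands of $T$ span $K_0(\X)$, so at least one of them has non-zero rank. By \cite[Proposition~4.3]{C}, a tilting bundle $T$ is $n$-hereditary if and only if $\Ext^{>0}(T,T\otimes\omega^{-\ell})=0$ for all $\ell\geq0$, and then $\Lambda$ has global dimension $n$.

For an object $S$, let $\calu(S)$ be the smallest full subcategory that contains $S$ and is closed under extensions, direct summands and the shift $[1]$.

\begin{lemma}\label{laisle}
Let $T$ be a tilting complex.
\begin{enumerate}
\item $\calu(T)=\{F\mid\Ext^{>0}(T,F)=0\}$.
\item If $\End T$ has global dimension at most $n$, then $\calu(T)\otimes\omega^{-\ell}\subseteq\calu(T)$ for all $\ell\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both sides of i) correspond to the bounded complexes of finitely generated projectives in non-positive degrees. For ii), comparing Serre functors gives $\Ext^i(T,T\otimes\omega^{-1})=\Ext_\Lambda^{n+i}(\Lambda^*,\Lambda)$, where $*$ is the $k$-dual. This vanishes for $i>0$, so $T\otimes\omega^{-1}\in\calu(T)$, and the claim follows.
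\end{proof}

\section{The almost Fano condition}

This section proves the first half of Theorem~\ref{tnec}.

\begin{thm}\label{tfano}
If $\X$ has a tilting complex $T$ such that $\Lambda=\End T$ has global dimension at most $n=\dim X$, then $-K_\X$ is semiample and big.
\end{thm}

We follow Tomonaga \cite{T} in extracting pluri-anticanonical sections from twisted endomorphisms of $T$. For a complex, the traces in even and odd degrees might cancel, and the three lemmas below serve to exclude this.

Fix a common multiple $m\geq1$ of the weights. Put $\call=\calo_X(-mK_\X)$ and $F\tw{j}=F\otimes\omega^{-mj}$. We identify $D^b(\X)$ with $D^b(\operatorname{mod}\Lambda)$, whose cohomology functors are $H^i_T=\Ext^i(T,-)$.

A {\em pair} is an object $F$ with a morphism $\phi\colon F\tw1\to F$. It is {\em invertible} if $\phi$ is an isomorphism, and {\em nilpotent} if some iterate $\phi^j\colon F\tw j\to F$ is zero. Any morphism of pairs between a nilpotent and an invertible pair, in either direction, is zero.

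Let $\Gamma=\bigoplus_{j\geq0}\Gamma_j$ be the tensor algebra of the $\Lambda$-bimodule $\Gamma_1=\Hom(T,T\tw1)$. An element $u\in\Gamma_j$ determines a map $T\to T\tw j$. For every pair, $\Gamma$ acts on $H^i_T(F)$ by $f\cdot u=\phi^j[i]\circ f\tw j\circ u$.

If $W$ is a $\Lambda$-module then $W\tw1\in\calu(T)$ by Lemma~\ref{laisle}. Hence $W\mapsto H^0_T(W\tw1)$ is right exact, and so equals $-\otimes_\Lambda\Gamma_1$. Pairs whose underlying object is a module are therefore the same as finite dimensional $\Gamma$-modules.

Suppose $(F,\phi)$ is a pair with $F\in\calu(T)$, and take the truncation triangle
\begin{equation}\label{etrunc}
F'\lm F\lm W\lm F'[1],\qquad W=H^0_T(F).
\end{equation}
As $F'\tw1\in\calu(T)[1]$, the map $\phi$ extends uniquely to a morphism from the twist of \eqref{etrunc} to \eqref{etrunc}. For the same reason $H^0_T(F\tw1)=H^0_T(W\tw1)$. Thus
\begin{equation}\label{etop}
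W\Gamma_1=W\quad\text{if $(F,\phi)$ is invertible.}
\end{equation}

The basic example comes from a point $x\colon\Spec k\to\X$. A basis of the fibre of $\call$ makes $x_*k$ an invertible pair. Here $H^i_T(x_*k)$ is dual to $H^{-i}(\mathbf{L}x^*T)$, and $u\in\Gamma_j$ acts by the transpose of $\mathbf{L}x^*u$.

\begin{lemma}\label{lnef}
The line bundle $\call$ is nef.
\end{lemma}
\begin{proof}
Every irreducible curve in $X$ is the image of a map $g\colon Z\to\X$ from a smooth projective curve: take a sufficiently ramified cover. Suppose that $\deg g^*\call<0$. Let $E$ be the direct sum of the cohomology sheaves of $\mathbf{L}g^*T$, taken modulo torsion. Then $\Hom(E,E\otimes g^*\call^j)=0$ for $j\gg0$. Choose $z\in Z$ outside the support of the torsion and put $x=g(z)$. For $j\gg0$, the space $\Gamma_j$ annihilates all $H^i_T(x_*k)$. This contradicts \eqref{etop} for the highest non-zero one.
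\end{proof}

\begin{lemma}\label{lfitting}
Every pair is the direct sum of a nilpotent pair and an invertible pair.
\end{lemma}
\begin{proof}
Let $Y=\Spec_X\bigoplus_{j\geq0}\call^j$, let $q\colon\X\times_XY\to\X$ be the projection, and let $t$ be the tautological section of $\call^{-1}$ on $Y$. Given $(F,\phi)$, let $\tilde F$ be the cone of $t-\phi\colon q^*F\tw1\to q^*F$. Applying $q_*$ gives the split triangle
$$\bigoplus_{j\geq1}F\tw j\xrightarrow{\,t-\phi\,}\bigoplus_{j\geq0}F\tw j\xrightarrow{(\phi^j)}F .$$
So $q_*\tilde F\simeq F$, with $t$ acting as $\phi$. Since $F$ is coherent, the support $\Sigma\subset Y$ of $\tilde F$ is finite over $X$, hence projective.

The negative of a non-zero effective Cartier divisor on a projective variety is never nef. By Lemma~\ref{lnef}, on each irreducible component of $\Sigma$ the section $t$ therefore vanishes either everywhere or nowhere. So $\Sigma\cap\{t=0\}$ is open and closed in $\Sigma$. The corresponding decomposition of $\tilde F$ pushes forward to the required one.
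\end{proof}

\begin{lemma}\label{lfactors}
If $(F,\phi)$ is invertible, then no composition factor of any $\Gamma$-module $H^i_T(F)$ is annihilated by $\Gamma_{>0}$.
\end{lemma}
\begin{proof}
We use induction on the number of non-zero $H^i_T(F)$. Shift $F$ so that the highest is $W=H^0_T(F)$. By \eqref{etop}, $W$ has no non-zero nilpotent summand, so it is invertible by Lemma~\ref{lfitting}. Then $F'$ in \eqref{etrunc} is invertible too, and induction applies to it.

A nilpotent summand of a submodule or quotient of an invertible module is zero, because there are no non-zero maps between the two kinds of pair. By Lemma~\ref{lfitting}, all subquotients of $W$ are invertible. In particular, its composition factors are not nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tfano}]
Let $T'$ be a summand of $T$ of non-zero rank, and let $x$ be a point. In the Grothendieck group of finite dimensional $\Gamma$-modules, write
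$$\sum_i(-1)^i[H^i_T(x_*k)]=\sum_ac_a[S_a],$$
where the $S_a$ are the distinct composition factors. Some $c_a$ is non-zero, since the Euler characteristic of $\RHom(T',x_*k)$ is the rank of $T'$.

The algebra $\Gamma$ surjects onto $\prod_a\End_kS_a$. By Lemma~\ref{lfactors}, so does its ideal $\Gamma_{>0}$. Hence there are $j>0$ and $u\in\Gamma_j$ with $\sum_ac_a\operatorname{tr}(u|S_a)\neq0$. This number is the value at $x$ of the trace of $u\colon T\to T\tw j$, which is a section of $\call^j$. As $x$ was arbitrary, $\call$ is semiample.

Replacing $m$ by a multiple, write $\call=f^*\mathcal{A}$ with $f\colon X\to Z$ surjective and $\mathcal{A}$ ample. Let $e$ be the dimension of a general fibre. Generic smoothness and duality give $R^ef_*\omega_X\neq0$. So for $j\gg0$,
$$H^e(\X,\omega^{1-mj})=H^e(X,\omega_X\otimes\call^j)=H^0(Z,R^ef_*\omega_X\otimes\mathcal{A}^j)\neq0 .$$
On the other hand, as in \cite[Corollary~4.5]{C}, the trace splits $\calo$ off $T'^\vee\otimes T'$. Lemma~\ref{laisle} then gives $H^{>0}(\X,\omega^{-\ell})=0$ for all $\ell\geq0$. Thus $e=0$ and $\call$ is big.
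\end{proof}

\section{An obstruction on the weighted divisors}

We now prove the second half of Theorem~\ref{tnec} and deduce the counterexamples. Buchweitz and Hille \cite{BH} used Hochschild homology to constrain varieties with a tilting object. We use it with coefficients in $\omega^{-\ell}$, and look at the contribution of the non-trivial stabilisers.

\begin{thm}\label{tobs}
Suppose that $n=\dim X\geq2$ and that $\X$ has a tilting complex $T$ with $\End T$ of global dimension at most $n$. Then $H^{n-1}\bigl(D_i,\calo_{D_i}(\lfloor-\ell K_\X\rfloor)\bigr)=0$ for all $\ell\geq0$ divisible by $p_i$.
\end{thm}
\begin{proof}
The product $\X\times\X$ is a weighted projective variety, and its derived category is generated by external products of line bundles. Hence $T\boxtimes T^\vee$ generates it, and is a tilting complex by the K\"unneth formula. The diagonal $\delta\colon\X\to\X\times\X$ is a finite morphism, and adjunction gives
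$$\Ext^j(T\boxtimes T^\vee,\delta_*\calo)=\Ext^j(T,T).$$
So $\delta_*\calo\in\calu(T\boxtimes T^\vee)$ by Lemma~\ref{laisle}i).

Consider the exact functor $\mathbf{R}\Gamma(\X,\mathbf{L}\delta^*(-)\otimes\omega^{-\ell})$. It sends $T\boxtimes T^\vee$ to $\RHom(T,T\otimes\omega^{-\ell})$, which has no positive cohomology by Lemma~\ref{laisle}. Its value on any object of $\calu(T\boxtimes T^\vee)$ therefore has no positive cohomology either. Thus
$$H^{>0}(\X,\mathcal{K})=0,\qquad\text{where }\mathcal{K}=\mathbf{L}\delta^*\delta_*\calo\otimes\omega^{-\ell}.$$
The complex $\mathcal{K}$ lies in non-positive degrees, so there is an exact sequence
$$H^{n-1}(\X,\mathcal{K})\lm H^{n-1}(\X,\mathcal{H}^0\mathcal{K})\lm H^n(\X,\tau_{\leq-1}\mathcal{K}).$$
The left term is zero because $n\geq2$. The right term is zero because sheaves have no cohomology above degree $n$. Hence $H^{n-1}(\X,\delta^*\delta_*\calo\otimes\omega^{-\ell})=0$.

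Since $\delta$ is affine, $\delta^*\delta_*\calo$ is the push-forward of the structure sheaf of the inertia stack $I\X=\X\times_{\X\times\X}\X$. In a chart \eqref{elocal}, we have $I\X=\coprod_{g\in G}[V^g/G]$. The index $g$ does not depend on the chart, as it records how an automorphism acts on the fibres of the line bundles $\calo(\frac1{p_j}D_j)$. Choose $g$ with $i$-th coordinate different from 1 and all other coordinates equal to 1. Then $V^g=\{z_i=0\}$. So $\mathcal{D}_i$ is an open and closed substack of $I\X$, and
$$H^{n-1}(\X,\calo_{\mathcal{D}_i}\otimes\omega^{-\ell})=0 .$$

Finally, $\calo_{\mathcal{D}_i}\otimes\omega^{-\ell}$ is the cokernel of $\calo(-\ell K_\X-\frac1{p_i}D_i)\to\calo(-\ell K_\X)$. If $p_i\mid\ell$, then $\lfloor-\ell K_\X-\frac1{p_i}D_i\rfloor=\lfloor-\ell K_\X\rfloor-D_i$. The cokernel therefore pushes forward to $\calo_{D_i}(\lfloor-\ell K_\X\rfloor)$ on $X$.
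\end{proof}

For $n=2$, the case $\ell=0$ says that $D_i\simeq\PP^1$, and the other cases then say \eqref{eobs}. This completes the proof of Theorem~\ref{tnec}. In computations we use
\begin{equation}\label{efloor}
\lfloor-\ell K_\X\rfloor=-\ell(K_X+D)+\sum_j\lfloor\ell/p_j\rfloor D_j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tcounter}]
In each case let $D_1$ be the divisor of smallest weight, and take $\ell=p_1$. Then $\lfloor-\ell K_\X\rfloor=D_1-p_1(K_X+D)$.

i) The degree of $-K_\X$ is $3-\frac43-\frac32=\frac16>0$. The divisor $\lfloor-3K_\X\rfloor$ has degree $2-3=-1$. Its intersection with the conic $D_1$ is $-2$, which violates \eqref{eobs}.

ii) The degree of $-K_\X$ is $\frac1{n+1}+\frac{n+1}{n+2}-1>0$. The divisor $\lfloor-(n+1)K_\X\rfloor$ has degree $-n$, and $H^{n-1}(\PP^{n-1},\calo(-n))\neq0$.

iii) Let $\sigma$ be the negative section and $F$ a fibre. Then $D_1\sim\sigma+4F$ and $K_X+D\sim\sigma+3F$. Hence
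$$-K_\X\equiv-(\sigma+3F)+\tfrac56(\sigma+4F)+\tfrac14\sigma+\tfrac1pF=\tfrac1{12}(\sigma+4F)+\tfrac1pF,$$
which is ample. But $\lfloor-2K_\X\rfloor.D_1=(-\sigma-2F).(\sigma+4F)=-2$.
\end{proof}

\noindent\textbf{Remark} Dao \cite{D} found a different obstruction, to non-commutative crepant resolutions of factorial hypersurfaces. It is relevant for special weights such as four lines with weights $(2,3,7,41)$, whose anticanonical ring is the hypersurface $x^2+y^3+z^7+w^{41}=0$. We do not use it.

\section{2-hereditary tilting bundles from weighting a curve}

This section gives our method of construction. We specify the subcategory $\calu(S)$ first and obtain the bundle $S$ from it. The first part of the next lemma is a form of the gluing of silting objects \cite{AI,LVY}, and part i) is the universal extension of Hille and Perling \cite{HP}.

\begin{lemma}\label{lglue}
Let $S_1,\ldots,S_r$ be coherent sheaves generating $D^b(\X)$, with $\Ext^{>0}(S_j,S_j)=0$ for all $j$ and $\Ext^\bullet(S_j,S_i)=0$ for $j>i$. Put $\calu=\calu(\bigoplus S_j)$. Then there is a generator $S\in\calu$ with $\Ext^{>0}(S,\calu)=0$ and the following properties.
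\begin{enumerate}
\item If $\Ext^{\geq2}(S_i,S_j)=0$ for all $i,j$, then $S$ is an iterated extension of the $S_j$.
\item If $\calu$ contains all sheaves of finite length and all $S_j\otimes\omega^{-1}$, then $S$ is an $n$-hereditary tilting bundle.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i$, start with $M=S_i$, and do the following for $j=i+1,\ldots,r$ in turn. If $\Ext^{>0}(M,S_j)\neq0$, let $a$ be maximal with $\Ext^a(M,S_j)\neq0$. A basis of this space gives a triangle
$$S_j^N[a-1]\lm M'\lm M\lm S_j^N[a].$$
Then $M'\in\calu$ and $\Ext^{\geq a}(M',S_j)=0$, while $\Ext^\bullet(M',S_l)=\Ext^\bullet(M,S_l)$ for $l<j$. Replace $M$ by $M'$ and repeat until $\Ext^{>0}(M,S_j)=0$.

We end with $M_i\in\calu$ such that $\Ext^{>0}(M_i,S_j)=0$ for all $j$, and hence $\Ext^{>0}(M_i,\calu)=0$. Put $S=\bigoplus M_i$. Descending induction on $i$ shows that $S$ generates. Under the hypothesis of i), only $a=1$ occurs, which proves i).

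In ii), let $x$ be a point. Then $\Ext^{>0}(S,x_*k)=0$ since $x_*k\in\calu$. Also $\Ext^{<0}(S,x_*k)=0$, since objects of $\calu$ have no cohomology sheaves in positive degrees. So all derived fibres of $S$ lie in degree zero, and $S$ is a vector bundle. Finally, $\calu\otimes\omega^{-1}\subseteq\calu$ gives $\Ext^{>0}(S,S\otimes\omega^{-\ell})=0$ for all $\ell\geq0$.
\end{proof}

Let $\Y$ be a weighted projective surface. Suppose that the weighted projective surface $\X$ is obtained from it by also weighting some pairwise disjoint curves $C_1,\ldots,C_s$. Let $\rho\colon\X\to\Y$ be the natural flat map.

Take one of these curves $C$, with weight $p$. Its preimage $\iota\colon\wC\hookrightarrow\Y$ is a weighted projective curve, weighted at the points where $C$ meets the weighted curves of $\Y$. The divisor $\mathcal{C}\subset\X$ is a $\mu_p$-gerbe over $\wC$. For a sheaf $G$ on $\wC$, let $G_{(j)}$ be its pull-back to $\mathcal{C}$, regarded as a sheaf on $\X$ and tensored with $\calo(\frac jpC)$. Filtering by powers of the ideal of $\mathcal{C}$ gives an exact sequence
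\begin{equation}\label{efilt}
0\lm K\lm\rho^*\iota_*G(C)\lm G_{(p)}\lm0,
\end{equation}
where $K$ has a filtration with factors $G_{(1)},\ldots,G_{(p-1)}$.

We use the semiorthogonal decomposition of a root stack \cite{IU,BLS,LO}. It says that $\rho^*$ and the functors $G\mapsto G_{(j)}$, for $0<j<p$ and all the curves $C$, are fully faithful on derived categories, that their images generate $D^b(\X)$, and that
$$\Ext^\bullet(\rho^*F,G_{(j)})=0\ \ (0<j<p),\qquad \Ext^\bullet(G_{(j)},G'_{(j')})=0\ \ (0<j<j'<p).$$

\begin{thm}\label{tglue}
Put $L=\calo(-K_\Y-\sum C_a)$. Let $T$ be a tilting bundle on $\Y$ with $\Ext^{>0}(T,T\otimes L)=0$. For each $C=C_a$, of weight $p$, put $P_0=T|_\wC$ and $P_p=T(-C)|_\wC$. Suppose there are tilting bundles $P_1,\ldots,P_{p-1}$ on $\wC$ such that
\begin{equation}\label{echain}
\Ext^1_\wC(P_{j+1},P_j\otimes\omega_\wC^{-1})=0\qquad\text{for }0\leq j<p .
\end{equation}
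Then $\X$ has a 2-hereditary tilting bundle.
\end{thm}
\begin{proof}
List the sheaves $(P_{p-1})_{(p-1)},\ldots,(P_1)_{(1)}$ for each curve in turn, and end with $\rho^*T$. Sheaves on different curves are orthogonal, so this list satisfies the hypotheses of Lemma~\ref{lglue}. Let $\calu$ be the resulting subcategory. We claim that
\begin{itemize}
\item[(a)] $\rho^*F\in\calu$ whenever $\Ext^{>0}(T,F)=0$;
\item[(b)] $G_{(j)}\in\calu$ whenever $1\leq j\leq p$ and $G$ is a sheaf on $\wC$ with $\Ext^1(P_j,G)=0$.
\end{itemize}
Lemma~\ref{laisle}i) gives (a), and also (b) for $j<p$. As $\wC$ is a curve, it further gives $G_{(j)}[1]\in\calu$ for every sheaf $G$ and $0<j<p$. Thus $K[1]\in\calu$ in \eqref{efilt}. Since $\Ext^i(T,\iota_*G(C))=\Ext^i_\wC(P_p,G)$, the case $j=p$ of (b) now follows from (a) and \eqref{efilt}.

A simple sheaf on $\X$ is either pulled back from a simple sheaf on $\Y$, or is $G_{(j)}$ with $G$ simple and $1\leq j\leq p$. So $\calu$ contains all sheaves of finite length.

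We have $\omega^{-1}=\rho^*L\otimes\calo(\sum\mathcal{C}_a)$, and $L|_\wC=\omega_\wC^{-1}$ by adjunction. Therefore
$$(P_j)_{(j)}\otimes\omega^{-1}=(P_j\otimes\omega_\wC^{-1})_{(j+1)},$$
and this lies in $\calu$ for $0\leq j<p$ by (b) and \eqref{echain}. The bundle $\rho^*T\otimes\omega^{-1}$ has the subsheaf $\rho^*(T\otimes L)$, which lies in $\calu$ by (a). The quotient is the sum over the curves of the sheaves $(P_0\otimes\omega_\wC^{-1})_{(1)}$. Hence $\rho^*T\otimes\omega^{-1}\in\calu$, and Lemma~\ref{lglue}ii) applies.
\end{proof}

\section{Surfaces weighted on disjoint curves}

Our first application takes $\Y$ to be an ordinary surface.

\begin{thm}\label{tdisjoint}
Conjecture~\ref{cmain} holds for weighted projective surfaces whose weighted curves are pairwise disjoint and have weights at least 3.
\end{thm}

Necessity is part of Theorem~\ref{tnec}, and sufficiency for $D=0$ is proved in \cite{T}. So let $\X$ be almost Fano, with $D\neq0$ a disjoint union of smooth rational curves and all $p_i\geq3$. Kawamata--Viehweg vanishing gives $H^1(\calo_X)=0$, and $-K_X$ is big, so $X$ is rational. Put
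$$L=-(K_X+D),\qquad s_i=D_i^2,\qquad w_i=2p_i+s_i+1 .$$
Since $-K_\X.D_i=2+s_i/p_i\geq0$, we have $w_i\geq1$.

\begin{lemma}\label{lmodel}
The divisor $L$ is nef. If $X\not\simeq\PP^2$, then successively contracting $(-1)$-curves which have intersection number 1 with the image of $D$ leads to a Hirzebruch surface $\bar X$. The image $\bar D$ of $D$ is smooth, and $L$ is the pull-back of $\bar L=-(K_{\bar X}+\bar D)$.
\end{lemma}
\begin{proof}
On $\PP^2$, the curve $D$ is a line or a conic, so $L$ is ample. Suppose $X\not\simeq\PP^2$. The pair $(X,\Delta)$ is klt with $-K_\X$ nef and big. By the cone theorem \cite[Proposition~2.61, Theorem~3.7]{KM}, the cone of curves is spanned by finitely many curves $G$, each of which is negative or a fibre of a ruling. There are three possibilities.
\begin{itemize}
\item If $G\subseteq D$, then $L.G=2$.
\item If $G$ is a fibre, then bigness gives $\frac23D.G\leq\Delta.G<2$. So $D.G\leq2=-K_X.G$.
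\item If $G\not\subseteq D$ is negative, then $0\leq\frac23D.G\leq\Delta.G\leq-K_X.G\leq1$. So $D.G\leq-K_X.G$.
\end{itemize}
Hence $L$ is nef.

Because $L$ is nef, a negative curve $G\not\subseteq D$ which meets $D$ is a $(-1)$-curve with $D.G=1$ and $L.G=0$. Contracting it keeps $D$ smooth and $L$ nef. It remains to find such a $G$ whenever the Picard number is at least 3, using only these two properties.

Choose a ruling. It has a singular fibre and a negative section. If $D$ meets a singular fibre, then it meets a component of that fibre not contained in $D$, since the fibre is connected and $D$ is smooth. Otherwise $D$ is a union of smooth fibres, and we take the negative section.
\end{proof}

We call a sequence of divisors $(M_1,\ldots,M_r)$ {\em full exceptional} if its line bundles form a full exceptional collection. By \cite[Proposition~2.4]{HP}, after blowing up a point, with exceptional curve $E$, the {\em augmentation at $a$}
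$$(M_1+E,\ldots,M_{a-1}+E,\ M_a,\ M_a+E,\ M_{a+1},\ldots,M_r)$$
is again full exceptional. Pull-backs are omitted from the notation.

\begin{lemma}\label{lcollection}
There are a smooth rational curve $B\subset X$ with $L\sim B$ or $L\sim2B$, and a full exceptional sequence $(M_1=0,M_2,\ldots,M_r)$ on $X$, such that
\begin{equation}\label{ewidth}
0\leq M_a.D_i\leq w_i,\qquad (M_a-M_b).B\leq B^2+1\qquad\text{for all }a,b,i .
\end{equation}
\end{lemma}
\begin{proof}
On $\PP^2$, take $(0,H,2H)$ with $H$ a line, and a smooth $B\in|L|$.

Otherwise we use Lemma~\ref{lmodel}, and $B$ will be pulled back from a general member of a free linear system on $\bar X$. At each blow-up, augmentation at 1 inserts a divisor of degree 0 or 1 on each $D_i$ and of degree 0 on $B$. It leaves the other degrees unchanged. So it suffices to satisfy \eqref{ewidth}, with the same numbers $w_i$, on $\bar X$ or on an intermediate surface.

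Write $\bar X=\FF_e$, with fibre $F$ and a section $\sigma$ with $\sigma^2=-e$. If $e=0$, choose the ruling that maximises $\bar D.F$. For any $M$ with $M.F=1$, the sequence $(0,F,M,M+F)$ is full exceptional. Since $\bar L$ is nef, $\bar D.F\leq2$. This leaves four cases.

\emph{Case 1: $\bar D$ is a union of fibres.} Then $e>0$, and $\bar L.\sigma\geq0$ forces $e=1$ and $\bar D\sim F$. The class $\bar L=2\sigma+2F$ is the pull-back of a conic in $\PP^2$. Take $B\in|\bar L|$, so $B^2=4$, and $M=\sigma$. The degrees are $(0,0,1,1)$ on $\bar D$ and $(0,2,0,2)$ on $B$.

\emph{Case 2: $\bar D$ is a section.} Then $\bar L=\sigma+cF$ with $c\geq e$. Put $d=\bar L^2=2c-e$. If $d=0$, then $e=0$ and $\bar D\sim\sigma+2F$, contrary to the choice of ruling. So $d\geq1$. Take $B\in|\bar L|$. We have $\bar D^2=4-d$ and $\bar D.B=2$. For $M=\bar D-(4-d)F$, the degrees are $(0,1,0,1)$ on $\bar D$ and $(0,1,d-2,d-1)$ on $B$. The latter differ by at most $d+1$.

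\emph{Case 3: $\bar D$ consists of two sections.} Then $\bar L=2F$, and we take $B=F$. Since $\bar D_1^2+\bar D_2^2=0$, there are $-s_1-s_2$ contractions. Say $s_1\geq s_2$, so that $s_2\leq0$. At every stage, a singular fibre contains a $(-1)$-curve meeting $D_1$ and another meeting $D_2$, and we may contract either. We may thus choose $\bar X$ so that $\bar D_1^2=t:=\max(s_1,0)$. For $M=\bar D_1$, the degrees are $(0,1,t,t+1)$ on $\bar D_1$, $(0,1,0,1)$ on $\bar D_2$ and $(0,0,1,1)$ on $B$. Note that $t+1\leq w_1$.

\emph{Case 4: $\bar D$ is irreducible with $\bar D.F=2$.} Then $\bar L=F$, and we take $B=F$. We have $\bar D^2=4$ and $\bar D.\sigma=1-e\geq0$. If there is at most one contraction, then $s_1\geq3$, and $M=\sigma$ works because all degrees on $\bar D$ lie in $[0,3]$.

Suppose there are at least two contractions. If $e=1$, the first point blown up lies on $\bar D$, hence off $\sigma$. The elementary transformation at that point lets us assume $e=0$. Start with $(0,\sigma,F,\sigma+F)$, and augment at 2 and then at 3. This gives
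$$(E_1+E_2,\ \sigma+E_2,\ \sigma+E_1,\ \sigma+E_1+E_2,\ F,\ \sigma+F),$$
with degrees $(2,2,2,3,2,3)$ on $D$ and $(0,1,1,1,0,1)$ on $B$. Now subtract the first term from every term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tdisjoint}]
Take $B$ and the $M_a$ from Lemma~\ref{lcollection}. The curve $B$ is nef and $(K_X+M_a-M_b).B<0$, so $\Ext^2(\calo(M_a),\calo(M_b))=0$. Lemma~\ref{lglue}i) gives a tilting bundle $T$ on $X$ which is an iterated extension of the $\calo(M_a)$.

By \eqref{ewidth}, for $j\geq1$ the restriction of $T^\vee\otimes T(jB)$ to $B$ is filtered by line bundles of degree at least $-1$. Induction on $j$ gives $\Ext^{>0}(T,T(jB))=0$, and in particular $\Ext^{>0}(T,T(L))=0$.

We apply Theorem~\ref{tglue} with $\Y=X$. On $D_i\simeq\PP^1$, take $P_j=\calo(2j)\oplus\calo(2j+1)$ for $0<j<p_i$. For $0\leq j<p_i$, the bundle $P_j\otimes\omega_{D_i}^{-1}$ is filtered by line bundles of degree at least $2j+2$. The bundle $P_{j+1}$ is filtered by line bundles of degree at most $2j+3$. For $P_0$ and $P_{p_i}$, these two statements are the inequalities $0\leq M_a.D_i\leq w_i$. Hence \eqref{echain} holds.
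\end{proof}

\section{Projective planes weighted on lines}\label{slines}

We end with $\PP^2$ weighted on $r$ lines in general position, with weights $p_1\leq\cdots\leq p_r$. It is Fano exactly when $\sum1/p_i>r-3$. By \cite{HIMO}, a 2-hereditary tilting bundle exists in the following cases:
\begin{itemize}
\item $r\leq3$;
\item $r=4$ and $\frac1{p_1}+\frac1{p_2}+\frac1{p_3}>1$;
\item the weights are $(3,3,p_3,p_4)$ with $p_3,p_4\in\{3,4,5\}$.
\end{itemize}

The remaining infinite series involve a {\em tubular} weighted projective line, that is, one of type $(2,3,6)$, $(2,4,4)$, $(3,3,3)$ or $(2,2,2,2)$. On such a line the canonical bundle has degree zero, and indecomposable bundles are semistable \cite{GL}. The {\em slopes} of a bundle will mean those of its indecomposable summands.

\begin{lemma}\label{lwindow}
On a tubular weighted projective line, every non-empty open interval contains all the slopes of some tilting bundle.
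\end{lemma}
\begin{proof}
Normalise degrees so that the least positive degree of a line bundle is 1. Twisting by such a line bundle changes slopes by $q\mapsto q+1$. By \cite{LM,M}, there is also a derived autoequivalence which takes semistable bundles of slope $q>0$ to semistable bundles of slope $q/(1+q)$. Composites of these two maps take $(0,\infty)$ onto the Farey intervals, and every open subinterval of $(0,\infty)$ contains one of these. Apply the corresponding autoequivalence to a tilting bundle with positive slopes. A twist reduces the general case to this one.
\end{proof}

\begin{thm}\label{ttubular}
For every $p\geq2$, the plane weighted on lines in general position with weights $(2,3,6,p)$, $(2,4,4,p)$, $(3,3,3,p)$ or $(2,2,2,2,p)$ has a 2-hereditary tilting bundle.
\end{thm}
\begin{proof}
Let $C$ be the line of weight $p$, and let $\Y$ be the plane weighted on the other lines. Then $\wC$ is tubular. Normalise degrees on $\Y$ and $\wC$ so that $\calo(C)$ has degree 1. Then $\deg K_\Y=-1$, and $L=\calo(-K_\Y-C)$ has degree 0. We claim that there is a tilting bundle $T$ on $\Y$ with $T\otimes L\simeq T$, such that $T|_\wC$ has its slopes in $[0,1)$.

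Suppose $\Y$ has three weighted lines. Let $T$ be the sum of the finitely many line bundles with degree in $[0,1)$. Line bundles on $\Y$ have no $H^1$, and by Serre duality those of degree greater than $-1$ have no $H^2$. So $\Ext^{>0}(T,T)=0$. The Koszul complex of $z_1,z_2,z_3$ is exact. Its end terms differ in degree by $\sum1/p_i=1$, and the other terms have degrees strictly in between. Its twists show inductively that $T$ generates all line bundles, and hence $D^b(\Y)$. The other two properties are clear.

Suppose $\Y$ has weights $(2,2,2,2)$. Then $\Y=[Q/G]$, where $Q\simeq\PP^1\times\PP^1$ is the quadric $\sum z_i^2=0$ and $G=\mu_2^4/\mu_2$. Let $q\colon Q\to\Y$ be the \'etale quotient map, and put
$$T=q_*\bigl(\calo\oplus\calo(1,0)\oplus\calo(0,1)\oplus\calo(1,1)\bigr).$$
This is induced from a $G$-stable 2-hereditary tilting bundle, so it is tilting by \cite[Proposition~7.3]{C}. As $q^*L$ is trivial, $T\otimes L\simeq T$. The curve $E=q^{-1}(\wC)$ has bidegree $(2,2)$, so $E^2=8$. The pull-back of $T$ to $E$ is a sum of line bundles of degrees $0,2,4$. The slopes of $T|_\wC$ therefore lie in $[0,\frac12]$. This proves the claim.

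In both cases there is $\eta>0$ such that $P_0=T|_\wC$ has slopes at least $0$ and $P_p=T(-C)|_\wC$ has slopes at most $-\eta$. By Lemma~\ref{lwindow}, we can choose tilting bundles $P_1,\ldots,P_{p-1}$ with slopes in $(-\eta,0)$, such that every slope of $P_j$ exceeds every slope of $P_{j+1}$. Then for $0\leq j<p$,
$$\Ext^1(P_{j+1},P_j\otimes\omega_\wC^{-1})=\Hom(P_j,P_{j+1}\otimes\omega_\wC^2)^*=0$$
by semistability. Theorem~\ref{tglue} finishes the proof.
\end{proof}

\begin{cor}\label{clines}
With at most 112 exceptions, every Fano weight type on lines in general position in $\PP^2$ admits a 2-hereditary tilting bundle. At least 72 Fano types do not.
\end{cor}
\begin{proof}
There are no Fano types with $r\geq6$. For $r=5$ they are $(2,2,2,2,p)$, which Theorem~\ref{ttubular} covers, and $(2,2,2,3,p)$ with $p=3,4,5$. For $p=4,5$, formula \eqref{efloor} gives $\deg\lfloor-3K_\X\rfloor=-2$, which violates \eqref{eobs}. We leave $(2,2,2,3,3)$ undecided.

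For $r=4$, the case $\frac1{p_1}+\frac1{p_2}+\frac1{p_3}\geq1$ is covered by \cite{HIMO} and Theorem~\ref{ttubular}. The other Fano types are listed below. In each row, $\ell$ is divisible by one of $p_1,p_2,p_3$ and satisfies $\sum_{i\leq3}\lfloor\ell/p_i\rfloor=\ell-2$. By \eqref{efloor}, condition \eqref{eobs} fails whenever $p_4>\ell$.

\begin{center}
\begin{tabular}{c|c|c|c|c}
$(p_1,p_2,p_3)$ & Fano $p_4$ & $\ell$ & excluded $p_4$ & undecided $p_4$\\ \hline
$(2,3,7)$ & 7--41 & 20 & 21--41 & 7--20\\
$(2,3,8)$ & 8--23 & 14 & 15--23 & 8--14\\
$(2,3,9)$ & 9--17 & 8 & all & \\
$(2,3,10)$ & 10--14 & 8 & all & \\
$(2,3,11)$ & 11--13 & 8 & all & \\
$(2,4,5)$ & 5--19 & 14 & 15--19 & 5--14\\
$(2,4,6)$ & 6--11 & 10 & 11 & 6--10\\
$(2,4,7)$ & 7--9 & 6 & all & \\
$(2,5,5)$ & 5--9 & 4 & all & \\
$(2,5,6)$ & 6--7 & 4 & all & \\
$(3,3,4)$ & 4--11 & 8 & 9--11 & 6--8\\
$(3,3,5)$ & 5--7 & 5 & 6--7 & \\
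$(3,4,4)$ & 4--5 & 3 & all &
\end{tabular}
\end{center}

The types $(3,3,4,4)$, $(3,3,4,5)$ and $(3,3,5,5)$ are covered by \cite{HIMO}. The table excludes 70 types and leaves 39 undecided. Adding the types with $r=5$ gives 72 and 40.
\end{proof}

\end{document}
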